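\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\title[Positivity of CM line bundles]{A short proof of the positivity of CM line bundles for specially K-stable families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CM}{\lambda_{\mathrm{CM},\pi}}

\begin{document}

\begin{abstract}
We give a short proof of Hattori's theorem on the CM line bundle of a family of specially K-stable pairs over a projective base: it is nef, it is big if the variation is maximal, and it is ample if the base contains no isotrivial curve. The two main inputs are semipositivity of direct images over a curve and Fujita approximation.
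\end{abstract}

\maketitle

\section{Introduction}

\subsection{Positivity of CM line bundles}
Odaka's K-moduli conjecture \cite{O} predicts that K-polystable polarized varieties have quasi-projective moduli spaces, polarized by the CM line bundle. The expected positivity was proved for KSBA stable pairs by Patakfalvi--Xu \cite{PX}, and for log Fano pairs through the work of Codogni--Patakfalvi \cite{CP}, Posva \cite{P} and Xu--Zhuang \cite{XZ}.

For general polarizations, Hattori \cite{Ha1} introduced special K-stability, a sufficient condition for uniform K-stability that combines the $\delta$-invariant with J-stability. In \cite{Ha2} he proved positivity of the CM line bundle under this condition and applied it to the moduli spaces of \cite{HH}. In \cite[\S4]{Ha3} he extended the result, through a further version of Koll\'ar's ampleness lemma, so that the variation may also come from the polarization.

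\subsection{Main result}
Our purpose is to give a simpler proof of the main theorem of \cite{Ha2}. The terminology is recalled in Section \ref{sec-pre}.

\begin{thm}\label{thm-main}
Let $\pi\colon(X,\Delta,L)\to S$ be a polarized log $\Q$-Gorenstein family over a normal projective variety. Assume that every closed fiber is klt and specially {\rm K}-stable.
\begin{enumerate}
\item The CM line bundle $\CM$ is nef.
\item If $\pi$ has maximal variation, then $\CM$ is big.
\item If $S$ contains no isotrivial curve, then $\CM$ is ample.
\end{enumerate}
\end{thm}

The 2023 preprint of \cite{Ha2} asserts ampleness under maximal variation, whereas the journal version asserts bigness and nefness. For ampleness, the variation hypothesis has to be imposed on all curves of $S$, as in (3). If it is imposed only on curves through a general point, ampleness fails (Example \ref{ex-blowup}). Theorem \ref{thm-main} therefore covers both the journal statement and the corrected preprint statement. As in \cite{Ha3}, variation of the polarization counts as variation.

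\subsection{Outline of the proof}
Following \cite{Ha2}, we normalize $L$ so that $\pi_*(L^{n+1})\equiv0$, where $n$ is the relative dimension, and we study $H=K_{X/S}+\Delta+\tau L$. Here $\tau$ is slightly smaller than the $\delta$-invariant of one fixed fiber $X_{s_0}$. For suitable integers $r$ and $d$, put
\[
E_k=\pi_*\cO_X(krH),\qquad F=\pi_*\cO_X(drH-r\Delta)\subset E_d.
\]
The proof consists of three estimates on curves $C\to S$ that pass through $s_0$ and are otherwise general.
\begin{enumerate}[(i)]
\item The slopes of $E_1|_C$ and $F|_C$ are at least $-1$.
\item The slopes of $E_d|_C$ are at most a fixed multiple of $\CM\cdot C$.
\item For an ample divisor $A$ on $S$, the degree $A\cdot C$ is at most a fixed multiple of the largest slope of $\mathcal{H}om(E_1^{\otimes d}\oplus F,E_d)|_C$.
\end{enumerate}
Together they bound $A\cdot C$ by a multiple of $\CM\cdot C$.

Estimates (i) and (ii) come from one construction, the initial terms of sections along $X_{s_0}$. It provides the basis type divisors on which we test the $\delta$-invariant, and also the test configurations on which we test J-stability. This replaces the lc slopes and J-functionals of filtrations used in \cite{Ha2}.

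Estimate (iii) is a dimension count. It involves no determinants, so we need neither the product trick nor a comparison of $H^n\cdot\Delta$ with $H^{n+1}$, for which \cite{Ha2} uses $\Q$-factorializations and lc modifications. Since all our curves pass through $s_0$, we also need neither the semicontinuity of $\delta$ nor the numerical criterion for J-stability. The duality between movable curves and pseudo-effective divisors is not used either.

Several ideas are borrowed. The use of $H$, and of a general member of $|H|$ in Proposition \ref{prop-J}, is due to Hattori \cite{Ha2}, who proves that proposition by means of filtrations. The perturbation by the $\alpha$-invariant also appears there. Lifting basis type divisors in order to apply semipositivity goes back to \cite{CP}, and lowering the boundary to \cite{XZ}. Taking initial terms is the first step of Okounkov's construction \cite{LM}, and our approximation by test configurations is modelled on \cite{Sz}. Lemma \ref{lem-tensor} is a variant of the ampleness lemma of Koll\'ar \cite{Ko} and Kov\'acs--Patakfalvi \cite{KP}.

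\section{Preliminaries}\label{sec-pre}

The ground field is $\mathbb{C}$.

\subsection*{Notations and conventions}
\begin{enumerate}[(i)]
\item Points are closed, and $\Q$-line bundles are written additively. We write $|H|_\Q$ for the set of effective $\Q$-divisors $\Q$-linearly equivalent to $H$. For singularities of pairs we follow \cite{KM}.
\item Let $E$ be a vector bundle on a smooth projective curve $C$. We write $\mu_{\max}(E)$ and $\mu_{\min}(E)=-\mu_{\max}(E^\vee)$ for its largest and smallest Harder--Narasimhan slopes, with $\mu_{\max}(0)=-\infty$. We use the following standard facts (cf.\ \cite[\S6.4]{Laz}). Both $\mu_{\max}$ and $\mu_{\min}$ are additive on tensor products. The bundle $E$ is nef if and only if $\mu_{\min}(E)\ge0$, and it is globally generated if $\mu_{\min}(E)\ge2g(C)$. If $E'\subset E$ has the same rank as $E$, then $\mu_{\min}(E)\ge\mu_{\min}(E')$.
\end{enumerate}

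\subsection{K-stability}
Let $(Z,\Delta_Z)$ be a projective klt pair of dimension $n\ge1$, and let $L_Z$ be an ample $\Q$-line bundle on $Z$.

\begin{de}
Suppose that $mL_Z$ is a line bundle and $s_1,\dots,s_h$ is a basis of $H^0(Z,mL_Z)$. Then $\frac1{mh}\sum_i\mathrm{div}(s_i)$ is said to be of \emph{$m$-basis type}. We set
\[
\delta=\lim_{m\to\infty}\ \inf_{D\text{ of $m$-basis type}}\mathrm{lct}(Z,\Delta_Z;D),\qquad
\alpha(L_Z)=\inf_{D\in|L_Z|_\Q}\mathrm{lct}(Z,\Delta_Z;D).
\]
The limit exists \cite[Theorem A]{BlJ}, and $\delta\ge\alpha(L_Z)>0$ \cite[Theorem 9.14]{BHJ}.
\end{de}

Pulling back a test configuration does not change its J-functional, so we consider only those that dominate the trivial one. We compactify them and put the central fiber over $\infty$. Thus a \emph{test configuration} $(\mathcal Z,\mathcal L)$ for $(Z,L_Z)$ consists of
\begin{itemize}
\item a normal projective $\mathbb G_m$-variety $\mathcal Z$, with an equivariant morphism to $Z\times\mathbb P^1$ that is an isomorphism over $\mathbb A^1=\mathbb P^1\setminus\{\infty\}$, and
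\item a linearized $\Q$-line bundle $\mathcal L$ that is semiample over $\mathbb P^1$ and, over $\mathbb A^1$, equals the pullback of $L_Z$ equivariantly.
\end{itemize}
Let $\rho\colon\mathcal Z\to Z$ be the projection. For an $\mathbb R$-line bundle $H_Z$ on $Z$, put
\[
\mathcal J^{H_Z}(\mathcal Z,\mathcal L)=\rho^*H_Z\cdot\mathcal L^n-\frac{nH_Z\cdot L_Z^{n-1}}{(n+1)L_Z^n}\,\mathcal L^{n+1}.
\]
This is linear in $H_Z$, and $\mathcal J^{L_Z}\ge0$ by \cite[Proposition 7.8]{BHJ}.

\begin{de}[\cite{Ha1}]
We call $(Z,L_Z)$ \emph{$\mathrm J^{H_Z}$-semistable} if $\mathcal J^{H_Z}\ge0$ on all test configurations. We call $(Z,\Delta_Z,L_Z)$ \emph{specially K-stable} if $K_Z+\Delta_Z+\delta L_Z$ is ample and there is $\gamma>0$ such that $\mathcal J^{K_Z+\Delta_Z+\delta L_Z}\ge\gamma\mathcal J^{L_Z}$ on all test configurations.
\end{de}

Special K-stability enters the proof only through the next lemma.

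\begin{lem}\label{lem-const}
If $(Z,\Delta_Z,L_Z)$ is specially {\rm K}-stable, there are $\tau,\epsilon\in\Q_{>0}$ with the following properties.
\begin{enumerate}
\item $H_Z:=K_Z+\Delta_Z+\tau L_Z$ is ample, and $(Z,L_Z)$ is $\mathrm J^{H_Z}$-semistable.
\item For all sufficiently large and divisible $m$, the pair $(Z,\Delta_Z+\tau D+\epsilon D')$ is klt whenever $D$ is of $m$-basis type and $D'\in|H_Z|_\Q\cup\{0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\mathcal J^{H_Z}\ge(\gamma-\delta+\tau)\mathcal J^{L_Z}$, any rational $\tau<\delta$ close enough to $\delta$ satisfies (1). Choose $\tau'\in(\tau,\delta)$ and $\epsilon<(1-\tau/\tau')\alpha(H_Z)$. For large $m$ we have $\mathrm{lct}(Z,\Delta_Z;D)\ge\tau'$. So if a prime divisor over $Z$ has log discrepancy $a$ for $(Z,\Delta_Z)$, the order of $\tau D+\epsilon D'$ along it is at most $(\tau/\tau'+\epsilon/\alpha(H_Z))a<a$.
\end{proof}

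\subsection{Polarized log families and the CM line bundle}

\begin{de}
A \emph{polarized log $\Q$-Gorenstein family}, or simply a \emph{family}, $\pi\colon(X,\Delta,L)\to S$ consists of
\begin{itemize}
\item a flat projective morphism $\pi$ of normal varieties whose fibers are normal, connected and of dimension $n\ge1$,
\item a $\Q$-divisor $\Delta\ge0$ whose support contains no fiber and for which $K_{X/S}+\Delta$ is $\Q$-Cartier, and
\item a $\pi$-ample $\Q$-line bundle $L$.
\end{itemize}
We write $v=L_s^n$, which does not depend on $s\in S$.
\end{de}

A morphism $T\to S$ from a normal variety induces a family $\pi_T\colon(X_T,\Delta_T,L_T)\to T$. Here $\Delta_T$ is obtained by pulling back $\Delta$ on the smooth locus of $\pi$ and taking the closure, so that $K_{X_T/T}+\Delta_T$ is the pullback of $K_{X/S}+\Delta$.

\begin{de}
An irreducible curve in $S$ is \emph{isotrivial} if the fibers $(X_s,\Delta_s,L_s)$ over a dense open subset of it are all isomorphic, with $L_s$ taken up to $\Q$-linear equivalence. The family has \emph{maximal variation} if the points that lie on no isotrivial curve are Zariski dense in $S$.
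\end{de}

Maximal variation in the sense of \cite{Ha2}, which disregards $L$, implies this condition. The condition is preserved by birational modifications of $S$.

\begin{de}
The \emph{CM line bundle} of a family is the $\Q$-line bundle
\[
\CM=(n+1)\pi_*\bigl((K_{X/S}+\Delta)\cdot L^n\bigr)-\frac{n(K_{X_s}+\Delta_s)\cdot L_s^{n-1}}{v}\,\pi_*(L^{n+1}).
\]
Here $\pi_*(L_0\cdots L_n)$ is the Deligne pairing \cite[Appendix A]{BE}. It commutes with base change, and over a smooth projective curve its degree is $L_0\cdots L_n$.
\end{de}

Replacing $L$ by $L-\frac1{(n+1)v}\pi^*\pi_*(L^{n+1})$ changes neither the fibers nor the degree of $\CM$ on any curve. Theorem \ref{thm-main} is numerical, so \emph{we make this replacement from now on}. For every morphism $C\to S$ from a smooth projective curve and every $\tau$, we then have
\begin{equation}\label{eq-cm}
L_C^{n+1}=0,\qquad \CM\cdot C=(n+1)(K_{X_C/C}+\Delta_C+\tau L_C)\cdot L_C^n.
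\end{equation}

\begin{lem}\label{lem-fiber}
Suppose that all fibers of a family are klt and specially {\rm K}-stable. Then there are a point $s_0\in S$ and constants $\tau,\epsilon$ as in Lemma \ref{lem-const} for the fiber over $s_0$ such that $K_{X/S}+\Delta+\tau L$ is $\pi$-ample.
\end{lem}

\begin{proof}
Choose constants $\tau_s,\epsilon_s$ for each fiber. Then $K_{X/S}+\Delta+\tau_sL$ is ample over an open neighborhood of $s$. Finitely many of these neighborhoods cover $S$. Among the corresponding points, let $s_0$ be one with the largest $\tau_s$.
\end{proof}

\subsection{Fujita approximation and semipositivity}
We rely on the following two theorems.

\begin{thm}[{\cite[Theorems 2.13 and 3.5]{LM}}]\label{thm-fujita}
Let $W_\bullet$ be a graded linear series on a projective variety of dimension $q$. Suppose that $W_m$ defines a birational map onto its image for all $m\gg0$. Let $W_m^k$ be the image of $\mathrm{Sym}^kW_m\to W_{mk}$. Then
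\[
\lim_{m\to\infty}\lim_{k\to\infty}\frac{\dim W_m^k}{(mk)^q}=\lim_{m\to\infty}\frac{\dim W_m}{m^q}.
\]
\end{thm}

\begin{thm}[{\cite[Theorem D]{DM}, cf.\ \cite[Theorem 1.1]{Fu}}]\label{thm-wp}
Let $f\colon Y\to C$ be a surjective morphism with connected fibers from a smooth projective variety to a smooth projective curve. Let $(Y,\Theta)$ be an lc pair, and let $M\sim_\Q r(K_{Y/C}+\Theta)$ be a Cartier divisor, where $r\in\mathbb Z_{>0}$. Then $f_*\cO_Y(M)$ is nef.
\end{thm}

The cited statement is weak positivity, which on a curve means nefness. We need it in the following form, where $B$ is not required to be $\Q$-Cartier.

\begin{lem}\label{lem-wp}
Let $\pi\colon X\to C$ be a surjective morphism with connected fibers from a normal projective variety to a smooth projective curve. Let $(X,\Gamma)$ be a log pair, with $\Gamma\ge0$, that is lc over a dense open subset of $C$.
\begin{enumerate}
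\item Let $M\sim_\Q r(K_{X/C}+\Gamma)$ be Cartier, where $r\in\mathbb Z_{>0}$. Let $B$ be an integral Weil divisor with $0\le B\le r\Gamma$. Then $\pi_*\cO_X(M-B)$ is nef.
\item If $K_{X/C}+\Gamma$ is $\pi$-ample, then it is nef.
\end{enumerate}
\end{lem}

\begin{proof}
Take a log resolution $\nu\colon Y\to X$, write $K_Y+\Gamma_Y=\nu^*(K_X+\Gamma)$, and let $B_Y$ be the strict transform of $B$. In $\Gamma_Y-B_Y/r$, the components with negative coefficient are exceptional, and those with coefficient greater than $1$ are vertical. So there are integral divisors $Q_1,Q_2\ge0$, with $Q_1$ exceptional and $Q_2$ vertical, such that $\Theta=\Gamma_Y-B_Y/r+Q_1-Q_2$ has coefficients in $[0,1]$ and snc support. Theorem \ref{thm-wp} applies to
\[
M_Y:=\nu^*M-B_Y+rQ_1-rQ_2\sim_\Q r(K_{Y/C}+\Theta).
\]
We have $\nu_*\cO_Y(\nu^*M-B_Y+rQ_1)=\cO_X(M-B)$. Hence the nef bundle $(\pi\nu)_*\cO_Y(M_Y)$ is a subsheaf of full rank of $\pi_*\cO_X(M-B)$, which proves (1). For (2), take $B=0$ and choose $r$ so that $\cO_X(M)$ is a quotient of $\pi^*\pi_*\cO_X(M)$.
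\end{proof}

\section{Nefness of the CM line bundle}

Let $\pi\colon(X,\Delta,L)\to C$ be a family over a smooth projective curve, with $L^{n+1}=0$. Fix a point $o\in C$ with a local parameter $z$, and let $(Z,\Delta_Z,L_Z)$ be the fiber over $o$. Choose positive integers $a$ and $e$ such that $N=e(L+aZ)$ is a very ample line bundle. Then
\begin{equation}\label{eq-N}
N^{n+1}=(n+1)ea\,N_Z^n.
\end{equation}

Put $R_m=H^0(Z,mN_Z)$. For $j\ge0$, let $W_{m,j}\subset R_m$ be the image of
\[
H^0(X,mN-jZ)\to R_m,\qquad s\mapsto(z^{-j}s)|_Z.
\]
The kernel of this map is $H^0(X,mN-(j+1)Z)$. Therefore the space of \emph{initial terms}
\[
W_m=\bigoplus_{j\ge0}W_{m,j}z^j\subset R_m[z]=H^0(Z\times\mathbb A^1,mN_Z)
\]
satisfies
\begin{equation}\label{eq-dim}
\dim W_m=h^0(X,mN).
\end{equation}
We first use \eqref{eq-dim} to lift basis type divisors.

\begin{lem}\label{lem-basis}
Let $\eta\in\Q_{>0}$. For every $m\gg0$ we can write $L+\eta Z\sim_\Q D+bZ$, where $b\ge0$, the $\Q$-divisor $D\ge0$ does not contain $Z$, and $D|_Z$ is of $em$-basis type.
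\end{lem}

\begin{proof}
By Serre vanishing, $W_{m,0}=R_m$. Put $h=\dim R_m$. Run through the indices $j$ in decreasing order, and at each step use elements of $W_{m,j}$ to extend the vectors chosen so far to a basis of $\sum_{j'\ge j}W_{m,j'}$. This gives a basis of $R_m$ whose $i$-th vector comes from a section $s_i\in H^0(X,mN-j_iZ)$. At least $\dim W_{m,j}$ of the $j_i$ are $\ge j$. Summing over $j\ge0$ and using \eqref{eq-dim}, we get $\sum_i(j_i+1)\ge h^0(X,mN)$.

Let $D_i\in|mN-j_iZ|$ be the divisor of $s_i$, and put $D=\frac1{emh}\sum_iD_i$. Then $D|_Z$ is of $em$-basis type, and $D\sim_\Q L+\eta_mZ$ with
\[
\eta_m=a-\frac{\sum_ij_i}{emh}\le a-\frac{h^0(X,mN)-h}{emh}.
\]
By \eqref{eq-N}, the right hand side tends to $0$ as $m\to\infty$. We take $b=\eta-\eta_m$.
\end{proof}

Next we use \eqref{eq-dim} to compare $X$ with test configurations for $Z$.

\begin{prop}\label{prop-J}
Let $H$ be a nef and $\pi$-ample $\Q$-line bundle on $X$. If $(Z,L_Z)$ is $\mathrm J^{H_Z}$-semistable, then $H\cdot L^n\ge0$.
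\end{prop}

\begin{proof}
For every $\eta\in\Q_{>0}$, the $\Q$-line bundle $H+\eta Z$ is ample and restricts to $H_Z$. By continuity and rescaling, we may assume that $H$ is very ample.

We have $W_mW_{m'}\subset W_{m+m'}$. Intersecting with $N^n$ shows that $W_{m,j}=0$ for $j>(n+1)eam$. Thus $W_\bullet$ is a graded linear series on $Z\times\mathbb P^1$. Fix $m\gg0$. Serre vanishing gives $W_{m,0}=W_{m,1}=R_m$, so $W_m$ has no base points on $Z\times\mathbb A^1$ and embeds it in a projective space.

Let $\mathcal Z$ be the normalized graph of the resulting rational map on $Z\times\mathbb P^1$. Let $\varphi$ be its morphism to the projective space, and put $\mathcal N=\frac1m\varphi^*\cO(1)$. Since $W_m$ is stable under rescaling $z$, the pair $(\mathcal Z,\mathcal N/e)$ is a test configuration for $(Z,L_Z)$. Hence
\begin{equation}\label{eq-J}
\rho^*H_Z\cdot\mathcal N^n\ge c\,\mathcal N^{n+1},\qquad\text{where }c=\frac{nH_Z\cdot L_Z^{n-1}}{(n+1)ev}.
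\end{equation}

We claim that
\begin{equation}\label{eq-upper}
H\cdot N^n\ge\rho^*H_Z\cdot\mathcal N^n.
\end{equation}
Take a general member $Y\in|H|$. Then $Y$ is integral, $Y_Z=Y\cap Z$ is reduced, and $\rho^*Y_Z$ contains no component of the fiber of $\mathcal Z$ over $\infty$. So the cycle $\rho^*Y_Z$ is the closure of $Y_Z\times\mathbb A^1$, and its image under $\varphi$ has dimension $n$ and degree $m^n\rho^*H_Z\cdot\mathcal N^n$. The degree $k$ part of the homogeneous coordinate ring of this image is $W_m^k|_{Y_Z\times\mathbb A^1}$. It lies in the space of initial terms along $Y_Z$ of sections of $mkN|_Y$. By the argument for \eqref{eq-dim}, that space has dimension $h^0(Y,mkN|_Y)$. Thus
\[
h^0(Y,mkN|_Y)\ge\dim W_m^k|_{Y_Z\times\mathbb A^1}
\]
for all $k$, and comparing the coefficients of $k^n$ gives \eqref{eq-upper}.

Finally, $\varphi$ is birational onto its image, whose homogeneous coordinate ring is $\bigoplus_kW_m^k$. By Theorem \ref{thm-fujita} and \eqref{eq-dim},
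\[
\mathcal N^{n+1}=\lim_{k\to\infty}\frac{(n+1)!\dim W_m^k}{(mk)^{n+1}}\longrightarrow N^{n+1}\qquad(m\to\infty).
\]
Now \eqref{eq-J} and \eqref{eq-upper} give $0\le H\cdot N^n-cN^{n+1}=e^nH\cdot L^n$.
\end{proof}

We can now prove estimates (i) and (ii) of the introduction.

\begin{thm}\label{thm-curve}
Suppose that $(Z,\Delta_Z,L_Z)$ is klt and specially {\rm K}-stable, with constants $\tau,\epsilon$ as in Lemma \ref{lem-const}, and that $H=K_{X/C}+\Delta+\tau L$ is $\pi$-ample. Then $\deg\CM\ge0$. Moreover, if $M\sim_\Q rH$ is Cartier, where $r\in\mathbb Z_{>0}$, then
\begin{enumerate}
\item $\mu_{\min}(\pi_*\cO_X(M-B))\ge-1$ for every integral Weil divisor $0\le B\le r\Delta$, and
\item $\displaystyle\mu_{\max}(\pi_*\cO_X(M))\le\frac{r(1+\epsilon)}{(n+1)v\epsilon}\deg\CM$.
\end{enumerate}
\end{thm}

\begin{proof}
Given $\eta\in\Q_{>0}$, take $D$ and $b$ from Lemma \ref{lem-basis} with $m$ large and divisible, and put $\Gamma=\Delta+\tau(D+bZ)$. By Lemma \ref{lem-const}(2) and inversion of adjunction \cite[Theorem 5.50]{KM}, the pair $(X,\Delta+\tau D)$ is klt near $Z$. So $(X,\Gamma)$ is klt over a dense open subset of $C$, and
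\[
K_{X/C}+\Gamma\sim_\Q H+\tau\eta Z.
\]
This class is nef by Lemma \ref{lem-wp}(2). Letting $\eta\to0$, we see that $H$ is nef. Proposition \ref{prop-J} and \eqref{eq-cm} give $\deg\CM=(n+1)H\cdot L^n\ge0$.

For $\eta=1/(r\tau)$ we have $M+Z\sim_\Q r(K_{X/C}+\Gamma)$. By Lemma \ref{lem-wp}(1), the bundle $\pi_*\cO_X(M-B)\otimes\cO_C(o)$ is nef. This proves (1).

For (2), we may assume that $\pi_*\cO_X(M)\ne0$. Let $E$ be its maximal destabilizing subbundle, and take $t\in\Q$ with $rt<\mu_{\max}(\pi_*\cO_X(M))=\mu_{\min}(E)$. For large and divisible $k$, the bundle $E^{\otimes k}\otimes\cO_C(-krt\,o)$ is globally generated. Its multiplication map to $\pi_*\cO_X(kM-krtZ)$ is nonzero because $X$ is integral. Hence
\[
H-tZ\sim_\Q D'+b'Z,
\]
where $b'\ge0$ and $D'\ge0$ does not contain $Z$. Since $D'|_Z\in|H_Z|_\Q$, the argument of the first paragraph also applies to $\Gamma+\epsilon(D'+b'Z)$. It shows that $(1+\epsilon)H-\epsilon tZ$ is nef. Proposition \ref{prop-J} then gives $(1+\epsilon)H\cdot L^n\ge\epsilon tv$. Letting $rt$ tend to $\mu_{\max}(\pi_*\cO_X(M))$ proves (2).
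\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(1)]
Pull the family back to the normalization of any curve in $S$. Then apply Theorem \ref{thm-curve} to the fiber of the new family given by Lemma \ref{lem-fiber}.
\end{proof}

\section{Bigness of the CM line bundle}

Variation enters through the following lemma, which gives estimate (iii).

\begin{lem}\label{lem-tensor}
Let $G$ be a connected reductive group, and let $V$ be a representation such that the image of $G$ in $GL(V)$ contains the scalars. Let $p\colon P\to S$ be a principal $G$-bundle over a smooth variety, and let $\sigma$ be a section of the associated vector bundle $\mathcal V$. Denote by $O_s\subset V$ the $G$-orbit determined by $\sigma(s)$.

Suppose that a Zariski dense set of points of $S$ lie on no locally closed curve along which $O_s$ is constant. Then for every prime divisor $A\subset S$ there is $m\ge1$ such that $H^0(S,\mathcal V^{\otimes m}(-A))\ne0$.
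\end{lem}

\begin{proof}
Regard $\sigma$ as an equivariant morphism $u\colon P\to V$. Let $T$ and $T_A$ be the closures of $u(P)$ and $u(p^{-1}(A))$. They are irreducible $G$-stable cones.

Suppose that $T_A=T$, and let $w\in T$ be general. Then $u^{-1}(w)\cap p^{-1}(A)$ is nonempty of dimension $\dim P-\dim T-1$. The stabilizer $G_w$ acts freely on it, so
\[
\dim G_w<\dim P-\dim T.
\]
On the other hand, every component of $u^{-1}(w)$ has dimension at least $\dim P-\dim T$, and the nonempty fibers of $u^{-1}(w)\to S$ are $G_w$-orbits. Hence every component has an image of positive dimension in $S$, and $O_s=Gw$ along this image. As $w$ varies, these images cover a dense open subset of $S$. This contradicts the assumption.

Thus $T_A\ne T$, and some homogeneous polynomial of degree $m\ge1$ vanishes on $T_A$ but not on $T$. Therefore the subrepresentation $V'\subset V^{\otimes m}$ spanned by $\{w^{\otimes m}\mid w\in T_A\}$ does not contain $u(x)^{\otimes m}$ for general $x\in P$. By reductivity there is an equivariant projection $\psi\colon V^{\otimes m}\to V^{\otimes m}$ with kernel $V'$. The equivariant map $x\mapsto\psi(u(x)^{\otimes m})$ is a nonzero section of $\mathcal V^{\otimes m}$ that vanishes along $A$.
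\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(2)]
We may replace $S$ by a smooth projective birational model, and we may assume that $q=\dim S>0$. Take $s_0,\tau,\epsilon$ from Lemma \ref{lem-fiber}, and put $H=K_{X/S}+\Delta+\tau L$.

\smallskip
\emph{Step 1. We encode the fibers by a section of a vector bundle.}
Choose $r\in\mathbb Z_{>0}$ such that $B=r\Delta$ is integral, $M=rH$ is a $\pi$-very ample line bundle, and $R^i\pi_*\cO_X(kM)=0$ for all $i,k>0$. The sheaves $E_k=\pi_*\cO_X(kM)$ are locally free and commute with base change. Since $S$ is smooth, $B$ is Cartier on the smooth locus of $\pi$, so it stays integral after base change.

Choose $d\ge1$ such that $E_1^{\otimes d}\to E_d$ is surjective, each $X_s\subset\mathbb P(E_{1,s})$ is cut out by forms of degree $d$, and $\cO_X(dM-B)$ is $\pi$-generated. A reflexive sheaf restricts to a reflexive sheaf on a general fiber, and direct images commute with base change generically. Hence, over a dense open subset $U\subset S$, the sheaf $\pi_*\cO_X(dM-B)$ is a subbundle $F$ of $E_d$ with fibers
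\begin{equation}\label{eq-F}
F_s=H^0(X_s,dM_s-B_s),
\end{equation}
and $F_s$ generates $\cO_{X_s}(dM_s-B_s)$. This subbundle gives a rational section of a Grassmann bundle of $E_d$. Resolve it by a smooth modification of $S$ that is an isomorphism over $U$, pull back all the data, and replace $s_0$ by any point above it. We may thus assume that $F$ extends to a subbundle of $E_d$ on all of $S$.

Multiplication and inclusion define a section $\sigma$ of
\[
\mathcal V=\mathcal Hom(E_1^{\otimes d}\oplus F,\ E_d).
\]
This bundle is associated with the product of the frame bundles of $E_1$, $F$ and $E_d$. The structure group is a product of three general linear groups, and the last factor provides the scalars.

Suppose that $O_s=O_t$ for $s,t\in U$. Then there are isomorphisms $E_{1,s}\cong E_{1,t}$, $F_s\cong F_t$ and $E_{d,s}\cong E_{d,t}$ compatible with $\sigma$. The first matches the equations of degree $d$, so it induces $(X_s,M_s)\cong(X_t,M_t)$. Since multiplication is surjective, this isomorphism induces the given one on $E_d$. It therefore matches $F_s$ with $F_t$, and hence $\Delta_s$ with $\Delta_t$. It also matches $L_s$ with $L_t$, because $\tau L=H-K_{X/S}-\Delta$.

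By maximal variation, Lemma \ref{lem-tensor} applies. Fix an ample prime divisor $A$ on $S$. We obtain $m\ge1$ and a nonzero section of $\mathcal V^{\otimes m}(-A)$. Shrink $U$ so that this section has no zero on $U$.

\smallskip
\emph{Step 2. We compare degrees on curves through $s_0$.}
Let $g\colon C\to S$ be a morphism from a smooth projective curve whose image contains $s_0$ and meets $U$. Theorem \ref{thm-curve} applies to $\pi_C$ with the fixed constants $\tau$ and $\epsilon$.

By \eqref{eq-F}, the subbundle $g^*F\subset g^*E_d$ agrees generically with $\pi_{C*}\cO_{X_C}(dM_C-B_C)$. Being saturated, it contains that sheaf. Theorem \ref{thm-curve}(1) therefore gives $\mu_{\min}(g^*F)\ge-1$, and likewise $\mu_{\min}(g^*E_1)\ge-1$. Since $g^*\cO_S(A)$ injects into $g^*\mathcal V^{\otimes m}$, we get
\begin{align*}
A\cdot C&\le m\,\mu_{\max}(g^*\mathcal V)\\
&=m\bigl(\mu_{\max}(g^*E_d)-\mu_{\min}(g^*E_1^{\otimes d}\oplus g^*F)\bigr)\\
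&\le\kappa\,\CM\cdot C+md,\qquad\text{where }\kappa=\frac{mdr(1+\epsilon)}{(n+1)v\epsilon}.
\end{align*}
The last inequality uses Theorem \ref{thm-curve}(2) for $dM_C$. The constants do not depend on $g$. Composing $g$ with finite covers of $C$ of arbitrarily large degree removes the term $md$, so
\begin{equation}\label{eq-final}
(\kappa\CM-A)\cdot C\ge0.
\end{equation}

\smallskip
\emph{Step 3. We bound the volume.}
Let $A_1,\dots,A_{q-1}$ be ample divisors on $S$. By Bertini's theorem, a positive multiple of $A_1\cdots A_{q-1}$ is represented by a smooth irreducible curve that passes through $s_0$ and meets $U$. So \eqref{eq-final} gives $(\kappa\CM-A)\cdot A_1\cdots A_{q-1}\ge0$. By continuity, this also holds for nef classes $A_i$. Since $\CM$ is nef by (1),
\[
(\kappa\CM)^q-A^q=\sum_{i=0}^{q-1}(\kappa\CM-A)\cdot(\kappa\CM)^i\cdot A^{q-1-i}\ge0.
\]
Thus the nef class $\CM$ has positive top self-intersection, and so it is big.
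\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(3)]
Let $T\subset S$ be a subvariety of positive dimension. The family induced over the normalization of $T$ has no isotrivial curve. By (1) and (2), $\CM^{\dim T}\cdot T>0$. The Nakai--Moishezon criterion shows that $\CM$ is ample.
\end{proof}

We end by showing that maximal variation alone does not give ampleness.

\begin{ex}\label{ex-blowup}
Let $\Sigma$ be a smooth projective curve of genus at least $2$. Put $S=\Sigma\times\Sigma$ and $X=\Sigma\times S$. Let $\Delta$ be $\frac13$ times the sum of the graphs of the two projections $S\to\Sigma$, and let $L=K_{X/S}+\Delta$. Every fiber is klt. It is also specially K-stable, because $K_{X_s}+\Delta_s+\delta L_s=(1+\delta)L_s$. Since $\mathrm{Aut}(\Sigma)$ is finite, each pair $(X_s,\Delta_s)$ is isomorphic to only finitely many others.

Now pull the family back to the blow-up of $S$ at a point. The new family still has maximal variation, also in the sense of \cite{Ha2}. Its CM line bundle has degree zero on the exceptional curve.
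\end{ex}

\end{document}
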